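\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}
\title{Capacity Region of the $(M,N_1,N_2,N_3)$ MIMO Broadcast Channel with Partial CSIT to Within $O(\log\log P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the $3$-user MIMO broadcast channel (BC) with partial channel state information at the transmitter (CSIT) is determined to within $O(\log\log P)$. The numbers of antennas, the channel estimates and the error covariance at each receive antenna are arbitrary. In particular, the degrees of freedom (DoF) region that Davoodi and Jafar established for two users is extended to three, for all antenna configurations, channel strengths and CSIT levels. A Kakeya-type construction shows that the order of the gap cannot be reduced. For an arbitrary number of users, the problem is shown to contain index coding.
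\end{abstract}

\section{Introduction}
What a multi-antenna transmitter gains by serving several users at once depends on the accuracy of its CSIT. With perfect CSIT the capacity region of the MIMO BC is known for any number of users \cite{WSS}. With finite precision CSIT, Lapidoth, Shamai and Wigger \cite{LSW} conjectured that the DoF of the $2$-user MISO BC collapse to one, and Davoodi and Jafar \cite{AIS} proved this by counting aligned image sets. Between these extremes, the main result for arbitrary antenna configurations is the DoF region of the $2$-user MIMO BC. Hao, Rassouli and Clerckx \cite{HRC} achieved this region by rate splitting, and Davoodi and Jafar \cite{DJ} proved its optimality with the sum-set inequalities of \cite{sumset}.

The exact results known to us for more than two users with partial CSIT concern special cases. The DoF region of the MISO BC is known when there are at least as many transmit antennas as users \cite{PC}, and parallel channels of this kind are studied in \cite{JC}. Generalized DoF (GDoF) are known for the $2$-user MISO BC and for a symmetric $K$-user MISO BC \cite{DYJ}. For the $3$-user MISO BC with finite precision CSIT, the GDoF region is known when the channel strengths satisfy certain inequalities \cite{SLS}. Even with perfect CSIT, three users behave differently from two: linearly precoded rate splitting is within a constant of capacity for two users, but is not GDoF optimal for three \cite{LYS}.

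In this work we settle the $3$-user problem without restrictions on the antennas, strengths or CSIT levels. We give a single-letter region that is within $O(\log\log P)$ of the capacity region, uniformly over the channel parameters. For the channel model of \cite{DJ} it yields the GDoF region as a finite linear program. The converse does not use sum-set inequalities. It shows that in every reliable code each receiver essentially decodes a quantized version of the \emph{whole} channel input. This step holds for any number of users. The entropies of the three quantized inputs then dictate the rates of a matching layered scheme.

Several ingredients come from earlier work. The key lemma combines the alignment probability estimate of \cite{AIS} with the averaging argument used for projections of fractal sets \cite{Kaufman,FH}. The eight layers of the scheme correspond to the eight extreme rays of the entropy cone of three variables \cite{ZY}, and to the decomposition of three subspaces used in \cite{YJ}. Seven of them are ordinary rate-splitting layers, whose covariances generalize those of \cite{LYS}. In the eighth, a receiver decodes a sum of messages, as in \cite{KM,NG}.

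\section{Notation and Definitions}
We write $[n]=\{1,\dots,n\}$ and $X^{[n]}=(X(1),\dots,X(n))$, and drop the superscript when the meaning is clear. Logarithms are natural. The operations $(x)^+=\max(x,0)$ and $\lfloor x\rfloor$ act on vectors coordinatewise, and $\preceq$ is the semidefinite order. The letter $c$ denotes positive constants that may change from line to line. They depend only on the numbers of users and antennas and on the constant $\kappa$ of Section \ref{sec:model}.

\begin{definition}[Parallel Sum]
For positive definite $A,B$, let $A\wedge B=(A^{-1}+B^{-1})^{-1}$ and $\|v\|_A^2=v^TA^{-1}v$.
\end{definition}
We have
\begin{equation}\label{norms}
\|v\|^2_{A\wedge B}=\|v\|_A^2+\|v\|_B^2,\qquad \|v\|^2_{A+B}=\min_{v=a+b}\left(\|a\|_A^2+\|b\|_B^2\right).
\end{equation}

\begin{definition}[Quantization]
For $x\in\R^M$ and positive definite $Q$, let $[x]_Q=\lfloor Q^{-1/2}x\rfloor$. For sequences, $[X]_Q=([X(t)]_{Q(t)})_{t\in[n]}$.
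\end{definition}
Two points with the same label $[\cdot]_Q$ differ by a vector $v$ with $\|v\|_Q^2\le M$. Hence, if at every time $L\succeq Q$ (respectively $L\succeq Q\wedge Q'$), then
\begin{equation}\label{quant}
[X]_L\text{ takes at most }e^{cn}\text{ values given }[X]_Q\quad(\text{respectively given }[X]_Q,[X]_{Q'}).
\end{equation}

\begin{definition}[Flags]
A flag $\sL$ is a nondecreasing, right-continuous map from $y\in\R$ to the subspaces of $\R^M$, equal to $\{0\}$ for $y<0$ and to $\R^M$ for large $y$. Sums and intersections of flags are taken pointwise. The flag $\mathsf I$ equals $\R^M$ for all $y\ge0$.
\end{definition}
We call $y$ the depth. The space $\sL(y)$ represents the directions in which a signal has power at least $P^{-y}$.

\section{Previous Results Used in the Proofs}
Besides standard random coding and entropy arguments, we use three results.
\begin{enumerate}
\item[(P1)] \cite{CW} There is an absolute constant $C$ such that every nonzero, nonnegative polynomial $p$ of degree at most $d$ in independent standard Gaussian variables satisfies $\Pr(p\le\epsilon\,\E p)\le Cd\,\epsilon^{1/d}$ for all $\epsilon>0$.
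\item[(P2)] \cite{EK} A deterministic BC with finite input alphabet and outputs $y_1,\dots,y_K$ has sum capacity $\max H(y_1,\dots,y_K)$, the maximum being over input distributions.
\item[(P3)] (Slepian--Wolf \cite{EK}) For i.i.d.\ copies of a finite-valued pair $(A,B)$ and $\epsilon>0$, there are functions of $A^{[m]}$ with at most $e^{m(H(A|B)+\epsilon)}$ values which, together with $B^{[m]}$, determine $A^{[m]}$ with probability tending to one.
\end{enumerate}
Results (P2) and (P3) are needed only for Theorem \ref{thm:index}.

\section{System Model}\label{sec:model}
All signals are real. A transmitter with $M$ antennas has independent uniform messages $W_1,\dots,W_K$ for $K$ receivers. Except in Theorem \ref{thm:index} we take $K=3$. The $2$-user BC is the case $N_3=0$.

\subsection{The Channel}
Receiver $k$ has $N_k$ antennas and observes
\begin{equation}
Y_k(t)=\bH_k(t)X(t)+Z_k(t),\qquad t\in[n],
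\end{equation}
where the noise is i.i.d.\ standard Gaussian and every codeword satisfies $\frac1n\sum_t|X(t)|^2\le1$. The antennas of Receiver $k$ are divided into $J_k$ groups. Group $l$ has $N_{kl}$ antennas, and its rows of $\bH_k(t)$ are
\begin{equation}
\hat\bH_{kl}(t)+\bG_{kl}(t)\bB_{kl}(t).
\end{equation}
Here $\hat\bH_{kl}$ is the channel estimate, and the $M\times M$ matrix $\bB_{kl}$ shapes the estimation error. Both are arbitrary. A group may be a single antenna, so each antenna can have its own error covariance.

The state $\Theta(t)$ consists of all $\hat\bH_{kl}(t)$ and $\bB_{kl}(t)$. It is i.i.d.\ over time, possibly constant, and known in advance to all nodes. The collection $\cG$ of the entries of all $\bG_{kl}(t)$ is known only to the receivers. The messages, the noise and $(\Theta^{[n]},\cG)$ are independent. We make two assumptions.
\begin{enumerate}
\item[(A1)] Given $\Theta^{[n]}$, the joint density of $\cG$ is at most $\kappa^n$ times the density of i.i.d.\ standard Gaussian variables, for a constant $\kappa$.
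\item[(A2)] $\Omega_{kl}\triangleq\hat\bH_{kl}^T\hat\bH_{kl}+\bB_{kl}^T\bB_{kl}\preceq P\bI$, where $P\ge16$.
\end{enumerate}
Assumption (A1) holds for i.i.d.\ Gaussian errors. It also holds under the bounded density assumption of \cite{AIS,DJ}, because the Gaussian density is bounded below on a bounded interval. The capacity region is denoted by $\mathcal C$.

\subsection{DoF}
For $0\le\beta_k\le\alpha_k\le1$, consider either of the channels
\begin{align}
\bH_k&=\sqrt{P^{\alpha_k}}\,\bA_k+\sqrt{P^{\alpha_k-\beta_k}}\,\bG_k,&\cE_k&=\ker\bA_k,\label{formI}\\
\bH_k&=\bG_k\left(\sqrt{P^{\alpha_k}}\,\Pi_k+\sqrt{P^{\alpha_k-\beta_k}}\,(\bI-\Pi_k)\right),&\cE_k&=\ker\Pi_k.\label{formII}
\end{align}
Each receiver is a single group. The normalized estimates $\bA_k(t)$ are bounded, the $\Pi_k$ are orthogonal projections, and their laws do not depend on $P$. Thus (A2) holds with a constant multiple of $P$. With $\alpha_k=1$, \eqref{formI} is the usual model of CSIT level $\beta_k$, and \eqref{formII} contains the canonical form of \cite{DJ}.

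We assume that every subspace obtained from $\cE_1,\cE_2,\cE_3$ by sums and intersections has an almost surely constant dimension. This covers arbitrary fixed estimates, as well as estimates with a joint density. The GDoF region $\mathcal D$ is the set of limits of $R(P)/(\frac12\log P)$ as $P\to\infty$, with $R(P)\in\mathcal C$. It is the DoF region when the users have $\alpha_k=1$. For an absent user we put $\alpha_k=0$ and $\cE_k=\R^M$.

\section{Main Results}
For a vector of scales $s\in[1,\infty)^{J_k}$ and a positive definite $L$, define the following functions of the state:
\begin{equation}
Q_k(s)=\Bigl(\bI+\sum_l s_l^{-2}\Omega_{kl}\Bigr)^{-1},\qquad
F_k(L)=\tfrac12\log\E_\gamma\det(\bI+\bH_kL\bH_k^T).
\end{equation}
Here $\E_\gamma$ is the expectation for a fixed state and i.i.d.\ standard Gaussian errors. Receiver $k$ will treat signals of covariance $Q_k(s)$ as noise. Given a joint distribution of the state and of one scale vector for each user, let $Q_1,Q_2,Q_3$ be the resulting random matrices, and put
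\begin{equation}
f_k(D)=\E\left[F_k(Q_k+D)-F_k(Q_k)\right].
\end{equation}
Let $\mathcal R$ be the set of nonnegative $(R_1,R_2,R_3)$ for which there exist such a distribution, numbers $r_A\ge0$ for the nonempty sets $A\subset[3]$, and a number $r_\oplus\ge0$, with the following properties. For every permutation $(k,i,j)$ of $[3]$,
\begin{align}
r_k&\le f_k(Q_i\wedge Q_j),\label{c1}\\
r_k+r_\oplus&\le f_k\bigl((Q_k+Q_i)\wedge(Q_k+Q_j)\bigr),\label{c2}\\
r_k+r_\oplus+r_{ki}&\le f_k(Q_j),\label{c3}\\
r_k+r_\oplus+r_{ki}+r_{kj}&\le f_k(Q_i+Q_j),\label{c4}\\
r_k+r_\oplus+r_{ki}+r_{kj}+r_{123}&\le f_k(\bI),\label{c5}
\end{align}
and for every $\mathcal J\subset[3]$,
\begin{equation}\label{c6}
\sum_{k\in\mathcal J}R_k\le\rho(\mathcal J)\triangleq\sum_{A:\,A\cap\mathcal J\ne\emptyset}r_A+\min(|\mathcal J|,2)\,r_\oplus .
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $c$, depending only on $M,N_1,N_2,N_3,\kappa$, such that
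\[
R\in\mathcal R\ \Rightarrow\ (R-c)^+\in\mathcal C,\qquad\qquad R\in\mathcal C\ \Rightarrow\ (R-c\log\log P)^+\in\mathcal R .
\]
\end{theorem}

To state the GDoF region, let $a_k\in[0,\alpha_k]$ and $u_k=(a_k-\beta_k)^+$, and define
\begin{gather}
\sQ_k(y)=\begin{cases}\{0\},&y<u_k,\\ \cE_k,&u_k\le y<a_k,\\ \R^M,&y\ge a_k,\end{cases}\\
\phi_k(\sD)=\int_0^{a_k}\min\Bigl\{N_k,\ \dim\frac{\sD(z)+\cE_k}{\cE_k}+\dim\bigl(\sD(z-\beta_k)\cap\cE_k\bigr)\Bigr\}\,dz.\label{phi}
\end{gather}

\begin{theorem}\label{thm:dof}
For the channels \eqref{formI} and \eqref{formII}, with arbitrary $M,N_k,\alpha_k,\beta_k$, the region $\mathcal D$ is described by \eqref{c1}--\eqref{c6} after the substitutions
\[
R_k\to d_k,\qquad Q_k\to\sQ_k,\qquad \bI\to\mathsf I,\qquad\wedge\to\cap,\qquad f_k\to\E\phi_k,
\]
where the distribution of $(a_1,a_2,a_3)$ is free. This distribution can be restricted to a finite set that depends only on the $\alpha_k,\beta_k$ and whose size is bounded by an absolute constant. Thus $\mathcal D$ is a polytope given by a finite linear program.
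\end{theorem}

\begin{corollary}\label{cor}
Suppose that the spaces $\cE_k^\perp$ have dimensions $N_k$ and are linearly independent, as is generic when $M\ge N_1+N_2+N_3$. Then one may take $r_\oplus=0$, and \eqref{c1}--\eqref{c5} become
\begin{align*}
r_k&\le N_k\,\E\bigl(u_k+\beta_k-\max(u_i,u_j)\bigr)^+,\\
r_k+r_{ki}&\le N_k\,\E(u_k+\beta_k-u_j)^+,\\
r_k+r_{ki}+r_{kj}&\le N_k\,\E\bigl(u_k+\beta_k-\min(u_i,u_j)\bigr)^+,\\
r_k+r_{ki}+r_{kj}+r_{123}&\le N_k\,\E(u_k+\beta_k),
\end{align*}
where the $u_k\in[0,\alpha_k-\beta_k]$ have an arbitrary joint distribution.
\end{corollary}

\begin{remark}
For $N_3=0$ and $\alpha_1=\alpha_2=1$, Theorem \ref{thm:dof} is a parametric description of the region of \cite{DJ}. Theorem \ref{thm:main} goes further even for two users, since it allows estimates that depend on $P$ and CSIT that varies across links and over time. With $\hat\bH_k=0$ and $\bB_k=\mathrm{diag}(\sqrt{P^{\alpha_{km}}})_m$, it applies to the channel of \cite{SLS} for all link strengths.
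\end{remark}

One might hope for a constant gap in Theorem \ref{thm:main}. The next result rules this out, already for two users.

\begin{theorem}\label{thm:kakeya}
Let $Y_1=\sqrt PX_1+Z_1$ and $Y_2=\sqrt P(G_1X_1+G_2X_2)+Z_2$, where $G_1(t),G_2(t)$ are i.i.d.\ uniform on $[1,2]$. The sum capacity is
\[
\tfrac12\log P+\log\log P+O(1),
\]
whereas every point of $\mathcal R$ has sum rate at most $\frac12\log P+O(1)$.
\end{theorem}

One might also hope for a similar formula for every $K$. Consider an index coding problem in which Receiver $k$ wants message $k$ and knows the messages in $\mathcal N_k\subset[K]\setminus\{k\}$. Its broadcast rate $\mathsf b$ is the infimum of $\log L/\log q$ over all zero-error index codes with $L$ codewords and message alphabets of size $q\ge2$. Determining $\mathsf b$ in general is a long-standing open problem \cite{AK}.

\begin{theorem}\label{thm:index}
Consider the $K$-user BC with $2K$ inputs $X_k,X_k'$, $k\in[K]$, in which Receiver $k$ observes $\sqrt PX_j$ for each $j\in\mathcal N_k$, and also $\sqrt P(X_k'+G_kX_k)$, each in unit Gaussian noise. Let the $G_k(t)$ be i.i.d.\ uniform on $[1,2]$. Then the sum DoF equals $2K-\mathsf b$.
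\end{theorem}

\begin{remark}
An extension of Theorem \ref{thm:main} to all $K$ would therefore determine the broadcast rate of every index coding problem. A related link between index coding and interference networks appears in \cite{TIM}. Theorem \ref{thm:index} uses different CSIT at different antennas of a receiver, so it does not apply to the special model \eqref{formI}. We do not determine the DoF region of that model for $K\ge4$.
\end{remark}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the other results in the appendices. We first show how the linear program is used in two examples.

\section{Example 1. $(M,N_1,N_2)=(5,2,3)$ with $(\beta_1,\beta_2)=(\frac12,\frac23)$}
This is the first example of \cite{DJ}, where the difficult bound is $d_1+d_2\le\frac{34}9$. Corollary \ref{cor} with $N_3=0$, $u_1\in[0,\frac12]$ and $u_2\in[0,\frac13]$ gives
\begin{align*}
r_1&\le2\E(u_1+\tfrac12-u_2),& r_1+r_{12}&\le2\E(u_1+\tfrac12),\\
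r_2&\le3\E(u_2+\tfrac23-u_1),& r_2+r_{12}&\le3\E(u_2+\tfrac23).
\end{align*}
Add the two inequalities in the first row with weights $\frac13,\frac23$ and those in the second row with weights $\frac23,\frac13$. The terms in $u_1$ cancel, and
\[
d_1+d_2\le r_1+r_2+r_{12}\le3+\tfrac73\E u_2\le\tfrac{34}9 .
\]
Equality holds for $(u_1,u_2)=(\frac29,\frac13)$ and $(r_1,r_2,r_{12})=(\frac79,\frac73,\frac23)$.

\section{Example 2. $(N_1,N_2,N_3)=(1,1,1)$ with $\beta_1=\beta_2=\beta_3=\beta$}
Let $\alpha_k=1$, and let $\cE_1,\cE_2,\cE_3$ be distinct lines. With $\delta=\min(\beta,1-\beta)$, we show that
\begin{equation}\label{ex2}
\max_{\mathcal D}\,(d_1+d_2+d_3)=1+\beta+\delta/3 .
\end{equation}
Two channels are of this type.
\begin{itemize}
\item The MISO BC \eqref{formI} with two transmit antennas, three users and generic estimates. One common stream and two zero-forced private streams give $1+\beta$, which is therefore suboptimal for every $0<\beta<1$.
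\item The channel \eqref{formII} with $M=3$, the coordinate axes as $\cE_k$, and $\beta=\frac12$. After $P$ is replaced by $P^2$, this is the cyclic $(1,2,2)$ MISO BC, for which \cite{SLS} proves the sum GDoF bound $\frac{15}4$. The exact value is $\frac{10}3$.
\end{itemize}

At depth $z\in[0,1]$, say that User $k$ is in state $\mathsf C$, $\mathsf L$ or $\mathsf O$ according as $\sQ_k(z)$ is $\{0\}$, the line $\cE_k$, or $\R^M$. In \eqref{c1} and \eqref{c3}--\eqref{c5}, the space $\sD(z)$ is either zero or not contained in $\cE_k$. Hence $\phi_k(\sD)$ is the length of the set of depths at which User $k$ is not in state $\mathsf O$ and $\sD(z)\ne\{0\}$.

\subsection{Proof of the Upper Bound in \eqref{ex2}}
Add the three instances of \eqref{c1}, the three of \eqref{c5}, and one half of each of the six instances of \eqref{c3}. The result is $3\rho([3])\le\E\int_0^1\psi(z)\,dz$, where $\psi$ depends on the three states as follows.
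\[
\begin{array}{c|cccccccccc}
\text{states}&\mathsf{CCC}&\mathsf{CCL}&\mathsf{CCO}&\mathsf{CLL}&\mathsf{CLO}&\mathsf{LLL}&\mathsf{LLO}&\mathsf{COO}&\mathsf{LOO}&\mathsf{OOO}\\\hline
\psi&3&4&3&5&9/2&6&6&3&3&0
\end{array}
\]
Fix a realization, labelled so that $a_1\le a_2\le a_3$. User $2$ is in state $\mathsf L$ on a set of length $x\le\beta$, and there $\psi\le6$. Elsewhere $\psi\le3$, except that $\psi$ may equal $4$ where User $1$ is in state $\mathsf L$. Therefore
\[
\int_0^1\psi\le3+3x+\min(\beta,1-x)\le3+3\beta+\delta .
\]

\subsection{Proof of the Lower Bound in \eqref{ex2}}
Let $(a_1,a_2,a_3)$ be a uniformly random permutation of $(1-\beta,1,1)$. The states $\mathsf{CCC}$, $\mathsf{CCL}$, $\mathsf{LLO}$ occupy lengths $1-\beta-\delta$, $\delta$, $\beta$. The right sides of \eqref{c1}, \eqref{c3}, \eqref{c4}, \eqref{c5} are then
\[
\frac{2\beta}3,\qquad\frac{2\beta+\delta}3,\qquad\frac{2\beta+2\delta}3,\qquad1-\frac\beta3 .
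\]
Take $r_\oplus=0$, so that \eqref{c2} follows from \eqref{c1}. The choice $r_k=\frac{2\beta}3$, $r_{ki}=\frac\delta3$, $r_{123}=1-\beta-\frac{2\delta}3$ is feasible and attains \eqref{ex2}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Key Lemmas}
For a scale vector $s$ of Receiver $k$, let $\ell_k(s)=\sum_lN_{kl}\log s_l$. For a sequence of scale vectors, $\ell_k$ denotes the sum over time. Let $\mathcal S_k$ be the set of scale vectors whose entries are powers of two in $[1,2\sqrt{1+MP}]$. Note that $\log|\mathcal S_k|\le c\log\log P$.

The first lemma is the main step of the converse. It holds for each receiver separately, whatever the number of users.

\begin{lemma}\label{lem:key}
Fix the state sequence. Let $(W,X^{[n]})$ be finitely supported and independent of $\cG$ and the noise, and suppose that $W$ determines $[X]_{\bI}$. Then there is a function $S$ of $(W,X^{[n]})$, with values in $\mathcal S_k^n$, such that $U=[X]_{Q_k(S)}$ satisfies
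\begin{equation}
h(Y_k\mid W,\cG)\ge H(U\mid W,S)+\E\,\ell_k(S)-n\log|\mathcal S_k|-cn .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $F_k$ is increasing, and $F_k(aL)\le F_k(L)+\frac{N_k}2\log a$ for $a\ge1$.
\item[(ii)] $F_k(Q_k(s))\le\ell_k(s)+c$.
\item[(iii)] Fix the state sequence and positive definite matrices $L(t)$, and let
\[
\Delta=\sum_t\left[\tfrac12\log\det\bigl(\bI+\bH_k(t)L(t)\bH_k(t)^T\bigr)-F_k(L(t))\right].
\]
Then $\E\Delta\le cn$ and $\Pr(|\Delta|>cn)\le2e^{-n}$.
\item[(iv)] For positive definite $A,B,C$, we have $(A+B)\wedge(A+C)\preceq5\,[A+B\wedge(A+C)]$.
\end{enumerate}
\end{lemma}
The proofs are in Appendices \ref{app:key} and \ref{app:basic}.

\subsection{Proof of the Converse}
Take a sequence of codes of rate $R$ with vanishing error probability. Write $x\lesssim y$ if $x\le y+cn\log\log P$ for all large $n$.

Let $U_0=[X]_{\bI}$. The power constraint gives $H(U_0)\le cn$. For each state sequence and each $k$, apply Lemma \ref{lem:key} with $W=(W_k,U_0)$ to obtain $S_k$, and put
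\[
Q_k(t)=Q_k(S_k(t)),\qquad U_k=[X]_{Q_k},\qquad V_k=(W_k,U_k),\qquad\Lambda=(U_0,S_1,S_2,S_3).
\]
Since $H(\Lambda)\lesssim0$, conditioning on $\Lambda$ changes any entropy or differential entropy by at most $cn\log\log P$. From now on \emph{all information quantities are conditioned on $(\Theta^{[n]},\Lambda,\cG)$}, and we do not display this. Given the states, $\cG$ is independent of the messages, the input and $\Lambda$.

The single-letter distribution will be that of $(\Theta(t),S_1(t),S_2(t),S_3(t))$ for $t$ uniform on $[n]$. Its state marginal is the correct one.

\begin{enumerate}
\item \emph{Receiver $k$ decodes $V_k$.} Let the sequence $L(t)$ be determined by $(\Theta^{[n]},\Lambda)$, and write $\Phi_k(L)=\E\sum_tF_k(L(t))$. Given $[X]_L$, the input $X(t)$ equals a known point plus $L(t)^{1/2}w$ with $|w|^2\le M$. The Gaussian maximum entropy bound and Lemma \ref{lem:basic}(i),(iii) give
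\begin{equation}\label{upper}
h(Y_k\mid[X]_L)\lesssim\Phi_k(L).
\end{equation}
We also have the identity
\[
h(Y_k\mid V_k)=h(Y_k\mid W_k)-H(U_k\mid W_k)+H(U_k\mid W_k,Y_k).
\]
Using Lemma \ref{lem:key}, then \eqref{upper} with $L=Q_k$, and then Lemma \ref{lem:basic}(ii), we obtain
\[
\E\,\ell_k(S_k)+H(U_k\mid W_k,Y_k)\lesssim h(Y_k\mid V_k)\lesssim\Phi_k(Q_k)\lesssim\E\,\ell_k(S_k).
\]
The two ends of this chain, together with Fano's inequality for $W_k$, show that
\begin{equation}\label{dec}
H(V_k\mid Y_k)\lesssim0,\qquad\Phi_k(Q_k)\lesssim h(Y_k\mid V_k).
\end{equation}

\item \emph{Bounds on $V_k$.} Let $D$ be any of the matrices appearing in \eqref{c1}--\eqref{c5}, and let $C=[X]_{Q_k+D}$. By \eqref{quant}, $H(C\mid V_k)\le cn$. Hence, by \eqref{upper} and \eqref{dec},
\begin{align}
H(V_k\mid C)&\lesssim h(Y_k\mid C)-h(Y_k\mid V_k,C)\lesssim h(Y_k\mid C)-h(Y_k\mid V_k)\nonumber\\
&\lesssim\Phi_k(Q_k+D)-\Phi_k(Q_k)=nf_k(D).\label{master}
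\end{align}

\item \emph{Choice of the layer rates.} Let $C_{ki}=[X]_{Q_k+Q_i}$ and $C_0=[X]_{Q_1+Q_2+Q_3}$. Let $\bar H$ and $\bar I$ denote further conditioning on $C_0$. The quantity
\[
\xi=\bar I(V_k;V_i\mid V_j)-\bar I(V_k;V_i)
\]
does not depend on the permutation $(k,i,j)$. Define the nonnegative numbers
\begin{align*}
nr_k&=\bar H(V_k\mid V_i,V_j),& nr_{ki}&=\bar I(V_k;V_i\mid V_j)-\xi^+,\\
nr_\oplus&=\xi^+,& nr_{123}&=H(C_0)+(-\xi)^+ .
\end{align*}
Here $r_{ki}\ge0$ because $nr_{ki}$ is the smaller of $\bar I(V_k;V_i\mid V_j)$ and $\bar I(V_k;V_i)$. The chain rule gives
\begin{align}
n(r_k+r_\oplus+r_{ki})&=\bar H(V_k\mid V_j),\label{i1}\\
n(r_k+r_\oplus+r_{ki}+r_{kj})&=\bar H(V_k)-(-\xi)^+,\label{i2}\\
n(r_k+r_\oplus+r_{ki}+r_{kj}+r_{123})&=H(V_k,C_0).\label{i3}
\end{align}
Adding first $\bar H(V_i\mid V_k)$ and then $\bar H(V_j\mid V_k,V_i)$ to \eqref{i3} shows that $n\rho(\mathcal J)=H((V_k)_{k\in\mathcal J},C_0)$ for every nonempty $\mathcal J$. Since $V_k$ contains $W_k$,
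\begin{equation}\label{rates}
n\sum_{k\in\mathcal J}R_k\lesssim n\rho(\mathcal J).
\end{equation}

\item \emph{The constraints.} By \eqref{quant}, the label $[X]_{Q_k+D}$ has entropy at most $cn$ given
\[
\begin{array}{ll}
(V_i,V_j)\ \text{ for the matrix $D$ of \eqref{c1}},&\qquad(C_{ki},C_{kj})\ \text{ for that of \eqref{c2}},\\
V_j\ \text{ for that of \eqref{c3}},&\qquad U_0\ \text{ for that of \eqref{c5}}.
\end{array}
\]
For \eqref{c4} the label is $C_0$ itself. Also $H(C_0\mid V_k)\le cn$. Thus \eqref{master}, the definition of $r_k$ and \eqref{i1}--\eqref{i3} yield \eqref{c1}, \eqref{c3}, \eqref{c4} and \eqref{c5}, each up to $c\log\log P$.

For \eqref{c2} it suffices, by \eqref{master}, to show that
\begin{equation}\label{xor}
n(r_k+r_\oplus)\lesssim\bar H(V_k\mid C_{ki},C_{kj}).
\end{equation}
By \eqref{quant}, $C_{ki}$ has entropy at most $cn$ given either $V_k$ or $V_i$. If $\xi\le0$, the left side of \eqref{xor} is $\bar H(V_k\mid V_i,V_j)$, and \eqref{xor} follows. If $\xi>0$, we use $\bar H(C_{ki})\lesssim\bar I(V_k;V_i)$ to get
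\begin{align*}
n(r_k+r_\oplus)&=\bar H(V_k)-\bar I(V_k;V_i)-\bar I(V_k;V_j)\\
&\lesssim\bar H(V_k)-\bar H(C_{ki})-\bar H(C_{kj})\le\bar H(V_k\mid C_{ki},C_{kj}).
\end{align*}
\end{enumerate}
Fix one sufficiently large $n$ and replace each layer rate $r$ by $(r-c\log\log P)^+$. Since $f_k\ge0$, the constraints \eqref{c1}--\eqref{c5} now hold exactly. By \eqref{rates}, $(R-c\log\log P)^+\in\mathcal R$ for a larger $c$. \hfill$\square$

\subsection{Proof of Achievability}
Fix a point of $\mathcal R$, with its distribution and layer rates. Replace each layer rate $r$ by $r'=(r-c_1)^+$, where the constant $c_1$ is chosen below. As part of the random code, draw the scales independently at each time from their conditional law given $\Theta(t)$. Time indices are omitted below.

\begin{enumerate}
\item \emph{Encoding.} Let $D_{123}=\bI$, $D_{ki}=Q_j$ and $D_k=Q_i\wedge Q_j$. Then $D_A\preceq Q_k$ whenever $k\notin A$. Layer $A$ has $\lceil e^{nr_A'}\rceil$ independent codewords $\omega_A$, uniform on $[0,1)^{Mn}$.

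For the layer $\oplus$ we need $M\times3M$ matrices with
\begin{equation}\label{T}
T_1+T_2+T_3=0,\qquad T_kT_k^T=Q_k\wedge(Q_i+Q_j).
\end{equation}
To obtain them, take independent vectors $\zeta_k\sim N(0,Q_k)$ and let $\bar Q=Q_1+Q_2+Q_3$. The vectors $\zeta_k-Q_k\bar Q^{-1}(\zeta_1+\zeta_2+\zeta_3)$ sum to zero and have covariances $Q_k-Q_k\bar Q^{-1}Q_k=Q_k\wedge(Q_i+Q_j)$. Write them as $T_k$ times one standard Gaussian vector in $\R^{3M}$.

This layer carries two integers $p,q\in\{0,\dots,m-1\}$, where $m=\lceil e^{nr'_\oplus}\rceil$. Draw $g,e',e''$ independently and uniformly from $[0,1)^{3Mn}$, and let
\[
\omega'=(pg+e')\bmod1,\qquad\omega''=(qg+e'')\bmod1 .
\]
The transmitted signal is
\begin{equation}
X=\eta\Bigl(\sum_AD_A^{1/2}\omega_A+T_1\omega'-T_2\omega''\Bigr),\qquad\eta=\frac1{11\sqrt M}.
\end{equation}
All the matrices $D_A$ and $T_kT_k^T$ are $\preceq\bI$, so $|X(t)|\le1$.

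\item \emph{Decoding.} Receiver $k$ decodes the four layers $A\ni k$ and treats the other three as noise. In the layer $\oplus$, Receiver $1$ decodes $q$ and treats $T_1\omega'$ as noise. Receiver $2$ decodes $p$ and treats $T_2\omega''$ as noise. Receiver $3$ uses
\[
T_1\omega'-T_2\omega''=T_1(\omega'+\omega'')+T_3\omega'',\qquad\omega'+\omega''=\bigl[((p+q)g+e'+e'')\bmod1\bigr]+z,
\]
where $z\in\{0,1\}^{3Mn}$. It decodes $p+q$, trying every $z$, and treats $T_3\omega''$ as noise.

By \eqref{T}, at Receiver $k$ the useful term of this layer has a matrix $T$ with $TT^T=Q_i\wedge(Q_k+Q_j)$ for one ordering $(i,j)$ of the other users. The total input $v$ treated as noise satisfies $\|v\|_{Q_k}\le c$.

Let $\Sigma=\bI+\bH_kQ_k\bH_k^T$. Receiver $k$ accepts a candidate for the useful part $\tilde X$ of the input if
\[
\sum_t\|Y_k-\bH_k\tilde X\|_\Sigma^2\le c_0n .
\]
Since $\|\bH_kv\|_\Sigma\le\|v\|_{Q_k}$ and $\Sigma\succeq\bI$, for a suitable constant $c_0$ the true candidate is accepted with probability tending to one.

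\item \emph{Error probability.} Consider a candidate whose index is wrong in exactly a nonempty set $\mathcal T$ of the receiver's five layers. These layers have $r'>0$. The wrong codewords are uniform and independent of each other and of everything transmitted. For the layer $\oplus$ this holds because $(\omega',\omega'')$ is independent of $g$, while a wrong codeword differs from the true one by a nonzero integer multiple of $g$ modulo $1$.

The uniform density on the unit cube is at most $c$ times the standard Gaussian density. So for uniform $\omega$, any matrix $C$ and any $y$,
\[
\E\,e^{-|y-C\omega|^2/2}\le c\det(\bI+CC^T)^{-1/2}.
\]
Let $D_{\mathcal T}$ be the sum of the matrices $D_A$ or $TT^T$ of the layers in $\mathcal T$. By Markov's inequality, given the channels and scales, the candidate is accepted with probability at most
\begin{equation}\label{pep}
e^{cn}\prod_t\left(\frac{\det(\bI+\bH_kQ_k\bH_k^T)}{\det(\bI+\bH_k(Q_k+\eta^2D_{\mathcal T})\bH_k^T)}\right)^{1/2}.
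\end{equation}
Associate a constraint with $\mathcal T$ by the first rule that applies:
\begin{itemize}
\item \eqref{c5} if $123\in\mathcal T$;
\item \eqref{c4} if $\mathcal T$ contains both $ki$ and $kj$;
\item \eqref{c3} if $\mathcal T$ contains $ki$ for one $i$;
\item \eqref{c2} if $\oplus\in\mathcal T$, and \eqref{c1} otherwise.
\end{itemize}
The left side of this constraint contains all the rates in $\mathcal T$. Its matrix $D$ satisfies $Q_k+D\preceq6(Q_k+D_{\mathcal T})$. This is immediate except for \eqref{c2}, where it is Lemma \ref{lem:basic}(iv).

By Lemma \ref{lem:basic}(iii) and the law of large numbers, with probability tending to one \eqref{pep} is at most $e^{-nf_k(D)+cn}$ for all $k$ and $\mathcal T$. The number of candidates of type $\mathcal T$, including the choices of $z$, is at most
\[
\exp\Bigl(cn+n\sum_{\mathcal T}r'\Bigr)\le\exp\bigl(cn+nf_k(D)-nc_1\bigr).
\]
For a large enough constant $c_1$ the union bound tends to zero.

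\item \emph{Assignment of the layers.} Fix an ordering $(k,i,j)$. Give each layer $A$ to its first member in this ordering. Give the layer $\oplus$ to both Users $k$ and $i$, which is possible because any two of $q$, $p$ and $(p+q)\bmod m$ can be prescribed freely. With $\rho'$ defined from the rates $r'$, this achieves the rates
\[
\rho'(\{k\}),\qquad\rho'(\{k,i\})-\rho'(\{k\}),\qquad\rho'([3])-\rho'(\{k,i\}).
\]
The function $\rho'$ is monotone and submodular, so these are the maximal vertices of the polytope \eqref{c6} for $\rho'$. Time sharing achieves the whole polytope. Since $\rho'\ge\rho-9c_1$, it contains $(R-9c_1)^+$. \hfill$\square$
\end{enumerate}

\section{Conclusion}
The capacity region of the MIMO BC with up to three users and partial CSIT was determined to within $O(\log\log P)$, and the order of this gap is sharp for the region $\mathcal R$. The GDoF region follows for all antenna configurations and CSIT levels. The decoding step of the converse holds for any number of users, but the choice of layer rates is special to three. Theorem \ref{thm:index} identifies an obstacle to a general extension. The model \eqref{formI} with four or more users remains open.

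\appendix
\section{Proof of Lemma \ref{lem:key}}\label{app:key}
We drop the index $k$. It suffices to prove the bound for each value of $W$, so fix one. Let $X'$ be an independent copy of $X$, and let $v=X-X'$. Then $|v(t)|^2\le M$.

\begin{enumerate}
\item \emph{Averaging over the channel.} Let $\varphi$ be the density of the noise sequence. The density of $Y$ given $\cG$ is $\E_{X'}\varphi(y-\bH X')$, and $\E_Z\varphi(Z+a)=(4\pi)^{-nN/2}e^{-|a|^2/4}$. Jensen's inequality, applied for fixed $X$, and (A1) give
\[
h(Y\mid\cG)\ge-\E_X\log\E_{X'}\prod_t\E_\gamma\,e^{-|\bH(t)v(t)|^2/4}-cn .
\]
For one time and one group, let $\tau=1+|\bB_lv|^2/2$. The Gaussian integral over that group equals
\[
\tau^{-N_l/2}\exp\bigl(-|\hat\bH_lv|^2/(4\tau)\bigr)\le c\,(1+v^T\Omega_lv)^{-N_l/2},
\]
where we used $e^{-x}\le c(1+x)^{-N_l/2}$ for $x\ge0$. Thus
\begin{equation}\label{kernel}
h(Y\mid\cG)\ge-\E_X\log\E_{X'}\prod_{t,l}\bigl(1+v(t)^T\Omega_l(t)v(t)\bigr)^{-N_l/2}-cn .
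\end{equation}

\item \emph{Decomposition into scales.} For a given $v$, let $s_l(t)$ be the least power of two with $s_l(t)^2\ge1+v(t)^T\Omega_l(t)v(t)$. By (A2), $s\in\mathcal S^n$. The product in \eqref{kernel} is at most $e^{cn-\ell(s)}$, and $\|v(t)\|^2_{Q(s(t))}\le M+J$ for all $t$.

Call two integer labels neighbours if they differ by at most $\sqrt{M+J}+1$ in every coordinate. This relation is symmetric, and each label has at most $e^{cn}$ neighbours. For the sequence $s$ just chosen, $[X]_{Q(s)}$ and $[X']_{Q(s)}$ are neighbours.

For each $s\in\mathcal S^n$, let $p_s$ be the probability mass function of $[X]_{Q(s)}$, and let $\bar p_s(a)$ be the total mass of the neighbours of $a$. Summing over all $s$ in \eqref{kernel} gives
\begin{equation}\label{Gamma}
h(Y\mid\cG)\ge-\E\log\Gamma(X)-cn,\qquad\Gamma(x)=\sum_{s\in\mathcal S^n}e^{-\ell(s)}\,\bar p_s([x]_{Q(s)}).
\end{equation}

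\item \emph{Choice of $S$.} Let $S(x)$ be the first maximizer of $e^{-\ell(s)}p_s([x]_{Q(s)})$ over $s\in\mathcal S^n$, and let $\mu(x)$ be the maximum. Then
\[
\E\,\frac{\Gamma(X)}{\mu(X)}\le\sum_s\E\,\frac{\bar p_s([X]_{Q(s)})}{p_s([X]_{Q(s)})}\le\sum_s\sum_a\bar p_s(a)\le|\mathcal S|^ne^{cn}.
\]
By Jensen's inequality, $-\E\log\Gamma(X)\ge-\E\log\mu(X)-n\log|\mathcal S|-cn$. Finally,
\[
-\E\log\mu(X)=\E\,\ell(S)-\E\log p_S(U)\ge\E\,\ell(S)+H(U\mid S),
\]
because each $p_s$ is a probability distribution and cross entropy is at least entropy. Substitution in \eqref{Gamma} completes the proof. \hfill$\square$
\end{enumerate}

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}
Part (i) holds for each determinant, and hence for the expectation.

For (ii), the rows $h$ of $\bH_k$ are independent under $\E_\gamma$. Hadamard's inequality bounds the expected determinant by $\prod_h(1+\E_\gamma\,hQ_k(s)h^T)$. A row in group $l$ has $\E_\gamma\,h^Th\preceq\Omega_{kl}\preceq s_l^2Q_k(s)^{-1}$, so its factor is at most $1+Ms_l^2$.

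For (iii), let $p_t$ be the determinant at time $t$ divided by its Gaussian mean, so that $\Delta=\frac12\sum_t\log p_t$. It is a positive polynomial of degree at most $2N_k$ in the errors at time $t$. By (P1), $\E_\gamma\,p_t^{-1/(4N_k)}\le c$. By (A1),
\[
\E\prod_tp_t\le\kappa^n,\qquad\E\prod_tp_t^{-1/(4N_k)}\le(c\kappa)^n .
\]
Jensen's and Markov's inequalities give the claims.

For (iv), let $\|v\|^2_{A+B}+\|v\|^2_{A+C}=1$. By \eqref{norms}, write $v=a+b$ with $\|a\|_A^2+\|b\|_B^2\le1$. Then $\|b\|_{A+C}\le\|v\|_{A+C}+\|a\|_A\le2$, so
\[
\|v\|^2_{A+B\wedge(A+C)}\le\|a\|_A^2+\|b\|_B^2+\|b\|^2_{A+C}\le5 .
\]
This is the required inequality for the inverse matrices. \hfill$\square$

\section{Proof of Theorem \ref{thm:dof} and Corollary \ref{cor}}
Fix the state. Write $A\asymp B$ if each matrix is bounded by a multiple of the other, with factors that may depend on the state but not on $P$ or on $(a_1,a_2,a_3)$.

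\begin{enumerate}
\item \emph{Matrices and flags.} Say that $L$ has flag $\sL$ if
\[
L\asymp\sum_\nu P^{-y_\nu}b_\nu b_\nu^T
\]
for a basis with $\sL(y)=\mathrm{span}\{b_\nu:y_\nu\le y\}$. The choice of this adapted basis does not matter, since the sum is equivalent to the sum, over the jumps $y$ of $\sL$, of $P^{-y}$ times the orthogonal projection onto $\sL(y)$. Only finitely many chains of subspaces occur below, so the factors are uniform.

Any two flags have a common adapted basis. In that basis both matrices are equivalent to diagonal ones. Hence $L+L'$ has flag $\sL+\sL'$, and $L\wedge L'$ has flag $\sL\cap\sL'$.

In both models, $\Omega_k\asymp P^{\alpha_k}\Pi_k+P^{\alpha_k-\beta_k}\bI$, where $\Pi_k$ projects onto $\cE_k^\perp$. So for $s^2=P^{\alpha_k-a_k}$ the matrix $Q_k(s)$ has flag $\sQ_k$. Scales with $s^2>P^{\alpha_k}$ give $Q_k(s)\asymp\bI$, as does $a_k=0$.

\item \emph{Evaluation of $F_k$.} Let $L$ have flag $\sL$, and take a basis adapted to both $\sL$ and $\cE_k$. Put $z_\nu=y_\nu+\beta_k$ if $b_\nu\in\cE_k$, and $z_\nu=y_\nu$ otherwise. Write
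\[
P^{-y_\nu/2}\bH_kb_\nu=P^{(\alpha_k-z_\nu)/2}w_\nu .
\]
The $w_\nu$ depend on $P$ only through $\epsilon=P^{-\beta_k/2}\in[0,1]$. The expected Gram determinant of any set of at most $N_k$ of them is continuous in $\epsilon$. It is positive for $\epsilon>0$, when the vectors are jointly nondegenerate Gaussian. It is also positive at $\epsilon=0$. Indeed, in \eqref{formI} the vectors $\bA_kb_\nu$ with $b_\nu\notin\cE_k$ are linearly independent and the others are nondegenerate Gaussian, while in \eqref{formII} all remain jointly nondegenerate.

The Cauchy--Binet formula and Lemma \ref{lem:basic}(i) therefore give
\[
\frac{F_k(L)}{\frac12\log P}=\max_{|\mathcal I|\le N_k}\sum_{\nu\in\mathcal I}(\alpha_k-z_\nu)+o(1)=\int_0^{\alpha_k}\min\bigl\{N_k,\#\{\nu:z_\nu\le z\}\bigr\}\,dz+o(1),
\]
where
\[
\#\{\nu:z_\nu\le z\}=\dim\frac{\sL(z)+\cE_k}{\cE_k}+\dim\bigl(\sL(z-\beta_k)\cap\cE_k\bigr).
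\]
For $z\ge a_k$ this count is the same for $\sL=\sQ_k+\sD$ and for $\sL=\sQ_k$. For $z<a_k$ we have $\sQ_k(z)\subset\cE_k$ and $\sQ_k(z-\beta_k)=\{0\}$. The count is then zero for $\sQ_k$, and for $\sQ_k+\sD$ it equals the count for $\sD$. Hence
\[
F_k(Q_k+D)-F_k(Q_k)=\bigl(\phi_k(\sD)+o(1)\bigr)\tfrac12\log P ,
\]
uniformly in $(a_1,a_2,a_3)$.

\item \emph{The limit.} The normalized error is bounded uniformly in the state, so by dominated convergence its mean tends to zero. The function $\phi_k(\sD)$ depends only on $(a_1,a_2,a_3)$ and on dimensions that are almost surely constant. Therefore $\mathcal R/(\frac12\log P)$ converges to the stated region in Hausdorff distance.

The integrand of \eqref{phi} can change only at the points $0$, $\beta_k$, $a_j$, $a_j-\beta_j$, $a_j+\beta_k$ and $a_j-\beta_j+\beta_k$, for $j\in[3]$. The planes on which two such points coincide cut the box $\prod_k[0,\alpha_k]$ into boundedly many convex cells. On each cell all the $\phi_k(\sD)$ are affine. A point of a cell can thus be replaced by a distribution on its vertices. The stated region is therefore a closed polytope, and Theorem \ref{thm:main} proves Theorem \ref{thm:dof}.
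\end{enumerate}

For Corollary \ref{cor}, the hypothesis gives $(\cE_i\cap\cE_j)+\cE_k=\R^M$. The integrand of \eqref{phi} is therefore $N_k$ once $\sD(z)\supset\cE_i\cap\cE_j$. In \eqref{c1}--\eqref{c5} this holds from the depths
\[
\max(u_i,u_j),\qquad\max(u_i,u_j),\qquad u_j,\qquad\min(u_i,u_j),\qquad0,
\]
respectively. At smaller depths $\sD\subset\sQ_k$, and the integrand is zero. Since \eqref{c1} and \eqref{c2} have the same right side, we may add $r_\oplus$ to each $r_k$ and then set it to zero. This does not decrease $\rho$. Finally, raising a value $a_k<\beta_k$ to $\beta_k$ leaves $u_k$ unchanged and only relaxes the constraints, so we may take $a_k=u_k+\beta_k$. \hfill$\square$

\section{Proof of Theorem \ref{thm:kakeya}}
\begin{enumerate}
\item \emph{The region $\mathcal R$.} Since $N_3=0$, only $r_1,r_2,r_{12}$ can be positive. By \eqref{c3} and \eqref{c5}, $R_1+R_2\le f_1(Q_2)+f_2(\bI)$. Here $F_k(L)=\frac12\log(1+\mathrm{tr}\,\Omega_kL)$ and $\Omega_1\preceq\Omega_2=P\bI$. Thus $f_1(Q_2)\le\E F_1(Q_2)\le\E F_2(Q_2)$, and $R_1+R_2\le F_2(2\bI)=\frac12\log(1+4P)$.

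\item \emph{Achievability.} We use the digit construction of thin Besicovitch sets \cite{Sawyer,Keich}. Let $m$ be the largest integer with $m2^m\le\sqrt P$, so that $\log m=\log\log P+O(1)$. Assume $m\ge2$. Let $x=\sum_{j\ge1}\epsilon_j2^{-j}$, with binary digits $\epsilon_j$, and $w$ be independent and uniform on $[0,1)$. They are the code symbols of Users $1$ and $2$. Send
\[
X_1=\frac x3,\qquad X_2=\frac{w-2\theta(x)}3,\qquad\theta(x)=\sum_{j\ge1}\frac jm\,\epsilon_j2^{-j}\in[0,1].
\]
This meets the power constraint, and $I(x;Y_1)\ge\frac12\log P-O(1)$.

Let $g=G_1/(2G_2)\in[\frac14,1]$ and $j_0=\lfloor gm\rfloor\le m$. The interference at Receiver $2$ is proportional to
\[
G_1x-2G_2\theta(x)=2G_2\sum_{j\ge1}\Bigl(g-\frac jm\Bigr)\epsilon_j2^{-j}.
\]
For $j>j_0$ we have $|g-j/m|\le(j-j_0)/m$, so these terms of the sum total at most $2^{1-j_0}/m$ in absolute value. The first $j_0$ digits have entropy $j_0\log2$. Since $\sqrt P\,2^{-j_0}/m\ge1$, for every channel realization
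\[
h(Y_2\mid w)\le j_0\log2+\log\bigl(\sqrt P\,2^{-j_0}/m\bigr)+O(1)=\tfrac12\log P-\log m+O(1).
\]
Also $h(Y_2)\ge h(Y_2\mid x,Z_2)\ge\frac12\log P-O(1)$. Treating interference as noise therefore gives User $2$ the rate $\log\log P-O(1)$.

\item \emph{Converse.} This is essentially the bound of \cite{AIS}. Let $A=\lfloor\sqrt PX_1^{[n]}\rfloor$ and $W=(W_2,[X]_{\bI})$. Fano's inequality gives
\[
nR_1\le H(A\mid W)+cn,\qquad nR_2\le\tfrac n2\log P-h(Y_2\mid W,\cG)+cn .
\]
Fix $W$, let $p$ be the law of $A$, and put $\chi(a,a')=\prod_t(1+|a(t)-a'(t)|)^{-1}$. By \eqref{kernel},
\[
h(Y_2\mid\cG)\ge-\E\log\sum_{a'}p(a')\chi(A,a')-cn .
\]
Each $A(t)$ ranges over at most $\sqrt P+2$ consecutive integers, so the harmonic sum gives
\[
\E\,\frac{\sum_{a'}p(a')\chi(A,a')}{p(A)}\le\max_{a'}\sum_a\chi(a,a')\le(c\log P)^n .
\]
By Jensen's inequality, $h(Y_2\mid W,\cG)\ge H(A\mid W)-n\log\log P-cn$. Adding the two rate bounds completes the proof. \hfill$\square$
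\end{enumerate}

\section{Proof of Theorem \ref{thm:index}}
Call $\mathcal F\subset\mathbb Z_q^K$ recoverable if, on $\mathcal F$, each coordinate $x_k$ is a function of $(x_j)_{j\in\mathcal N_k}$. The passage between recoverable sets and index codes used below is the duality of \cite{Alon,Mazumdar}.

\begin{enumerate}
\item \emph{Achievability.} Take an index code with parameters $q,L$. The preimage of some codeword is a recoverable set $\mathcal F$ with $|\mathcal F|\ge q^K/L$. Transmit a sequence of elements of $\mathcal F$, sending the stream of $k$th coordinates on the input $X_k$ with a point-to-point code of one DoF.

Receiver $k$ decodes the streams in $\mathcal N_k$ and computes stream $k$. It then cancels $X_k$ and obtains one DoF from $X_k'$. The streams themselves form a deterministic BC with input alphabet $\mathcal F$, which by (P2) carries a further $\log|\mathcal F|/\log q$ DoF. The total is at least $2K-\log L/\log q$.

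\item \emph{An entropy inequality.} For any random vector $A=(A_1,\dots,A_K)$ whose coordinates each take at most $q$ values,
\begin{equation}\label{storage}
\sigma\triangleq H(A)-\sum_kH(A_k\mid A_{\mathcal N_k})\le(K-\mathsf b)\log q .
\end{equation}
To see this, take $m$ independent copies and apply (P3) to each pair $(A_k,A_{\mathcal N_k})$. All $K$ decoders succeed on a set of probability tending to one, which has at least $e^{m(H(A)-\epsilon)}$ elements for large $m$. Fixing the most frequent tuple of values of the $K$ functions leaves a recoverable set $\mathcal F\subset\mathbb Z_{q^m}^K$ with $\log|\mathcal F|\ge m(\sigma-(K+1)\epsilon)$.

With positive probability, $\lceil(1+mK\log q)\,q^{mK}/|\mathcal F|\rceil$ random translates of $\mathcal F$ cover $\mathbb Z_{q^m}^K$. Naming a translate that contains the message tuple is an index code. Letting $m\to\infty$ and then $\epsilon\to0$ proves \eqref{storage}.

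\item \emph{Converse.} Condition throughout on $\cG$ and on the unit quantization $U_0$ of the whole input. Let $A_k=\lfloor\sqrt PX_k^{[n]}\rfloor$, and let $Y_k'$ be the output containing $X_k'$. Apply Lemma \ref{lem:key} to this one antenna, with $W=(W_k,A_{\mathcal N_k},U_0)$. Given $S$ and $U$, the value $\sqrt PX_k(t)$ lies in an interval of length $cS(t)$. Hence
\[
H(A_k\mid W_k,A_{\mathcal N_k})\lesssim H(U\mid W,S)+\E\,\ell(S)\lesssim h(Y_k'\mid W_k,A_{\mathcal N_k}).
\]
Given $A_{\mathcal N_k}$, the other outputs of Receiver $k$ carry at most $cn$ nats. By Fano's inequality,
\[
H(W_k\mid A_{\mathcal N_k})\lesssim I(W_k;Y_k'\mid A_{\mathcal N_k})\lesssim\tfrac n2\log P-H(A_k\mid W_k,A_{\mathcal N_k}).
\]
By the chain rule,
\[
H(W_k\mid A)\le H(W_k\mid A_k,A_{\mathcal N_k})\lesssim\tfrac n2\log P-H(A_k\mid A_{\mathcal N_k}).
\]
Given $U_0$, each $A_k$ takes at most $(\sqrt P+2)^n$ values. Applying \eqref{storage} for each value of $U_0$, we conclude that
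\[
n\sum_kR_k\lesssim H(A)+\sum_kH(W_k\mid A)\lesssim(2K-\mathsf b)\,\tfrac n2\log P .
\]
\hfill$\square$
\end{enumerate}

\end{document}
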